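# A one-page proof of the Alquier–Lounici sparsity oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alquier and Lounici proved a sharp sparsity oracle inequality in probability for an exponential weights estimator in regression with fixed or random design. We give a short proof from first principles. The parallelogram law bounds the normalizing constant of the Gibbs measure from below for every sample. One elementary exponential moment and one application of Markov's inequality then give the theorem. The estimator and the temperature are unchanged, no hypothesis is added, and the constants are at least as good.

## 1. The theorem

### Model

We observe independent pairs $(X_i,Y_i)$, $1\le i\le n$, with $Y_i=f(X_i)+W_i$ and $f$ bounded. The $X_i$ may be deterministic or random, and need not be identically distributed. The noise is independent of the design and satisfies

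$$
\mathbb E W_i=0,\qquad \mathbb E W_i^2\le\sigma^2,\qquad \mathbb E|W_i|^k\le\sigma^2k!\,\xi^{k-2}\quad(k\ge3). \tag{1}
$$

Let $\phi_1,\dots,\phi_p$ be functions with $L=\max_j\|\phi_j\|_\infty<\infty$, and put $f_\theta=\sum_j\theta_j\phi_j$. Write $\|g\|_n^2=\frac1n\sum_i g(X_i)^2$ and $\|g\|^2=\mathbb E\|g\|_n^2$, and let $\langle\cdot,\cdot\rangle$ be the inner product associated with $\|\cdot\|$. The empirical and true risks are

$$
r(\theta)=\frac1n\sum_{i=1}^n\bigl(Y_i-f_\theta(X_i)\bigr)^2,\qquad
R(\theta)=\mathbb E\,r(\theta)=\|f_\theta-f\|^2+\frac1n\sum_{i=1}^n\mathbb E W_i^2 .
$$

### Estimator

Let $\Theta_a=\{\theta\in\mathbb R^p:|\theta|_1\le a\}$. For $J\subset\{1,\dots,p\}$, let $\Theta_a(J)$ be the set of vectors in $\Theta_a$ that vanish outside $J$. Fix $K\ge1$ and $\alpha\in(0,1)$, and let $u_J$ be the uniform probability on $\Theta_{K+1}(J)$. The prior is

$$
m=\sum_{|J|\le n}\pi_Ju_J,\qquad
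\pi_J=\frac{\alpha^{|J|}}{\sum_{j=0}^n\alpha^j}\binom p{|J|}^{-1}.
$$

Its total mass is at most $1$, with equality when $p\ge n$. For $\lambda>0$, the estimator is the Gibbs mean

$$
\tilde\theta=\frac{\int_\Omega\theta\,e^{-\lambda r(\theta)}\,m(d\theta)}{\int_\Omega e^{-\lambda r(\theta)}\,m(d\theta)} .
$$

The domain $\Omega$ can be read in two ways in [1]. The proof there works with $\Omega=\Theta_{K+1}$, which carries the whole prior. The displayed definition has $\Omega=\Theta_K$. We treat both.

### Statement

Put $b=L(2K+1)$ and $H=2\|f\|_\infty+b$. For a vector $\bar\theta$ with $s$ nonzero coordinates, put

$$
\Gamma=s\log\frac{enp\,(K+1)}{\alpha s}+\log\frac1{1-\alpha},
$$

where the first term is $0$ if $s=0$.

In this notation, the main theorem of Alquier and Lounici [1, Theorem 3.1] reads as follows. Let $K>1$, $\mathcal C_1=\max\{8\sigma^2+H^2,\ 8(\xi+H)b\}$ and $\lambda=n/(2\mathcal C_1)$. If $\bar\theta\in\Theta_K$ minimizes $R$ over $\mathbb R^p$, then for each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,

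$$
R(\tilde\theta)-R(\bar\theta)\le\frac{3L^2}{n^2}+\frac{8\mathcal C_1}{n}\Bigl(\Gamma+\log\frac2\varepsilon\Bigr). \tag{AL}
$$

We prove a slightly stronger statement.

**Theorem.** *Assume (1). Let $C\ge\max\{8\sigma^2+H^2,\ 3\xi b\}$, $\lambda=n/(2C)$ and $\varepsilon\in(0,1)$.*

**(a)** *Let $\Omega=\Theta_{K+1}$, and let $\bar\theta\in\Theta_K$ minimize $R$ over $\mathbb R^p$. With probability at least $1-\varepsilon$,*

$$
R(\tilde\theta)-R(\bar\theta)\le\frac{2L^2}{n^2}+\frac{4C}{n}\Bigl(\Gamma+\log\frac1\varepsilon\Bigr).
$$

**(b)** *Let $\Omega=\Theta_K$, and let $\bar\theta$ minimize $R$ over $\Theta_K$. With probability at least $1-\varepsilon$,*

$$
R(\tilde\theta)-R(\bar\theta)\le\frac{8C}{n}\Bigl(\Gamma+\log\frac2\varepsilon\Bigr).
$$

Taking $C=\mathcal C_1$ gives (AL) under either reading. The computations in [1] use a constant slightly different from the stated one, namely $\max\{8\sigma^2+2H^2,\ (4\xi+2H)b\}$. That value of $C$ is also allowed.

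## 2. Previous work and what is new

**Known proofs.** The proof in [1] follows Catoni's PAC-Bayesian method [2]. It bounds all moments of the excess loss and applies Bernstein's inequality twice, once for each tail. It turns both estimates into PAC-Bayesian inequalities, applies the Donsker–Varadhan variational formula, and joins the two events by a union bound. The same scheme underlies the general bound of Alquier, Ridgway and Chopin [3, Theorem 4.3] and the regression results of Mai and Alquier [4]. The 2026 bound of Wang and Yang [5] also controls both tails.

There are also arguments that begin with only one tail. Zhang's inequality [6], developed further by Grünwald and Mehta [7], leaves a data-dependent complexity term that must be bounded separately. Syring and Martin [8] write the posterior as a ratio and use a one-sided exponential moment for the numerator, as we do. They then need a second probabilistic estimate, from Chebyshev's inequality, for the denominator.

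**Borrowed ideas.** The ratio form and the one-sided moment come from this literature. Inequality (4) below is the usual series estimate behind Bernstein's inequality. It is also well known that a symmetric measure cancels the linear term of the square loss; see Dalalyan and Tsybakov [9] and Gerchinovitz [10]. In the Gaussian linear model with fixed design, Castillo, Schmidt-Hieber and van der Vaart [11] use this symmetry to bound a posterior denominator. Martin, Mess and Walker [12] obtain a sure denominator bound in that model with a data-dependent prior.

**What is new.** The contribution is the proof, which to my knowledge has not been given for this theorem. It rests on two observations.

1. The second deviation bound is unnecessary, even with random design, misspecification and non-Gaussian noise. Reflection about the comparison point replaces it by an algebraic identity. The union bound goes with it, and no relative entropy or variational formula is needed.
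2. If one conditions on the design first, the remaining exponential moment follows from $e^x\le1+x+x^2$, at exactly the temperature of [1]. No higher moments of the excess loss are needed.

There are two by-products. Part (a) halves the leading constant of (AL). Part (b) drops the assumption that a global minimizer of $R$ lies in $\Theta_K$.

## 3. Proof

Let $J$ be the support of $\bar\theta$, so that $|J|=s$. If $s>n$, both claims hold surely, because $\Gamma\ge s>n$ and $R(\theta)-R(\bar\theta)\le\|f_\theta-f\|^2\le H^2\le C$ on $\Theta_{K+1}$. So assume $s\le n$.

Fix a nonrandom centre $\theta_0\in\Theta_K(J)$ such that the ball $B=\theta_0+\Theta_{1/n}(J)$ lies in $\Omega$. For part (a) the centre is simply $\bar\theta$. Define

$$
D(\theta)=r(\theta)-r(\theta_0),\qquad
Q(\theta)=R(\theta)-R(\theta_0)-\tfrac12\|f_\theta-f_{\theta_0}\|^2 .
$$

Expanding $R$ gives $Q(\theta)=2\langle f_{\theta_0}-f,\,f_\theta-f_{\theta_0}\rangle+\frac12\|f_\theta-f_{\theta_0}\|^2$, so $Q$ is convex.

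### Step 1. The denominator, for every sample

For $|v|_1\le1/n$, the parallelogram law gives

$$
\tfrac12\bigl[D(\theta_0+v)+D(\theta_0-v)\bigr]=\|f_v\|_n^2\le L^2/n^2 .
$$

By convexity of the exponential, the average of $e^{-\lambda D}$ over the two points $\theta_0\pm v$ is at least $e^{-\lambda L^2/n^2}$. The restriction of $u_J$ to $B$ is symmetric about $\theta_0$, and $m\ge\pi_Ju_J$. Hence

$$
Z:=\int_\Omega e^{-\lambda D}\,dm\ \ge\ \pi_J\,u_J(B)\,e^{-\lambda L^2/n^2}\ \ge\ e^{-\Gamma-\lambda L^2/n^2}. \tag{2}
$$

The last inequality uses $u_J(B)=(n(K+1))^{-s}$, which holds by scaling, and $\pi_J\ge(1-\alpha)(\alpha s/(ep))^s$, which follows from $\binom ps\le(ep/s)^s$.

### Step 2. One exponential moment

We show that

$$
\mathbb E\,e^{-\lambda D(\theta)}\le e^{-\lambda Q(\theta)}\qquad\text{for every }\theta\in\Omega. \tag{3}
$$

For $|u|\xi\le1/3$, expanding the exponential and using (1) gives

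$$
\mathbb E\,e^{uW_i}\le1+\sigma^2u^2\Bigl(\frac12+\sum_{k\ge1}3^{-k}\Bigr)=1+\sigma^2u^2 . \tag{4}
$$

Put $t=\lambda/n=1/(2C)$, $g_i=(f_\theta-f_{\theta_0})(X_i)$ and $h_i=(2f-f_\theta-f_{\theta_0})(X_i)$. Factoring the difference of squares gives

$$
-\lambda D(\theta)=t\sum_i g_i(h_i+2W_i),\qquad
-\lambda Q(\theta)=t\sum_i\mathbb E\bigl[g_ih_i+\tfrac12g_i^2\bigr].
$$

Since $|g_i|\le b\le H$ and $|h_i|\le H$, we have $|2tg_i|\xi\le1/3$ and $|tg_ih_i|\le1/2$. Apply (4), and then the bounds $e^x\le1+x+x^2$ and $e^x\le2$, valid for $|x|\le1/2$:

$$
\begin{aligned}
\mathbb E\bigl[e^{tg_i(h_i+2W_i)}\mid X_i\bigr]
&\le e^{tg_ih_i}\,(1+4\sigma^2t^2g_i^2)\\
&\le1+tg_ih_i+t^2g_i^2\,(H^2+8\sigma^2)\\
&\le1+t\bigl(g_ih_i+\tfrac12g_i^2\bigr).
\end{aligned}
$$

Take expectations, use $1+x\le e^x$, and multiply over the independent observations. This proves (3).

### Step 3. Jensen and Markov

The estimator $\tilde\theta$ is the mean of the probability measure $Z^{-1}e^{-\lambda D}\,dm$ on $\Omega$, and $e^{\lambda Q}$ is convex. Jensen's inequality, (2), Tonelli's theorem and (3) give

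$$
\mathbb E\,e^{\lambda Q(\tilde\theta)}
\le\mathbb E\Bigl[\frac1Z\int_\Omega e^{\lambda Q-\lambda D}\,dm\Bigr]
\le e^{\Gamma+\lambda L^2/n^2}\int_\Omega e^{\lambda Q}\,\mathbb E\,e^{-\lambda D}\,dm
\le e^{\Gamma+\lambda L^2/n^2}.
$$

By Markov's inequality, with probability at least $1-\varepsilon$,

$$
Q(\tilde\theta)\le\frac{L^2}{n^2}+\frac{2C}{n}\Bigl(\Gamma+\log\frac1\varepsilon\Bigr). \tag{5}
$$

For part (a), take $\theta_0=\bar\theta$, so that $B\subset\Theta_{K+1}$. Since $\bar\theta$ is a global minimizer, Pythagoras' theorem gives $\|f_\theta-f_{\bar\theta}\|^2=R(\theta)-R(\bar\theta)$. Thus $Q(\theta)=\frac12\bigl(R(\theta)-R(\bar\theta)\bigr)$, and (5) is exactly (a). ∎

### The domain $\Theta_K$: part (b)

Now $\bar\theta$ may lie on the boundary of $\Omega$, so we move the centre inward and take $\theta_0=(1-\frac1{nK})\bar\theta$. Then $|\theta_0|_1\le K-1/n$, so $B\subset\Theta_K$ and (5) applies.

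Write $\Delta(\theta)=R(\theta)-R(\bar\theta)$. Since $|\theta_0-\bar\theta|_1\le1/n$,

$$
\Delta(\theta_0)=\langle f_{\theta_0}-f_{\bar\theta},\ f_{\theta_0}+f_{\bar\theta}-2f\rangle\le LH/n .
$$

Optimality of $\bar\theta$ on the convex set $\Theta_K$ gives $\langle f_{\bar\theta}-f,\,f_\theta-f_{\bar\theta}\rangle\ge0$ for $\theta\in\Theta_K$. Equivalently, $\|f_\theta-f_{\bar\theta}\|^2\le\Delta(\theta)$. By the triangle inequality and $(x+y)^2\le\frac32x^2+3y^2$, for $\theta\in\Theta_K$,

$$
Q(\theta)\ge\Delta(\theta)-\Delta(\theta_0)-\tfrac34\Delta(\theta)-\tfrac32\Delta(\theta_0)
=\tfrac14\Delta(\theta)-\tfrac52\Delta(\theta_0).
$$

As $\tilde\theta\in\Theta_K$, on the event (5) we obtain

$$
\Delta(\tilde\theta)\le\frac{10LH}{n}+\frac{4L^2}{n^2}+\frac{8C}{n}\Bigl(\Gamma+\log\frac1\varepsilon\Bigr).
$$

Since $L\le H/3$ and $H^2\le C$, the first two terms sum to at most $4C/n\le(8C/n)\log2$. This proves (b). ∎

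## References

The references are for credit and comparison. The proof uses no result from them.

1. P. Alquier and K. Lounici. PAC-Bayesian bounds for sparse regression estimation with exponential weights. *Electron. J. Statist.* 5 (2011), 127–145. arXiv:1009.2707.
2. O. Catoni. *PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning.* IMS Lecture Notes–Monograph Series 56, 2007.
3. P. Alquier, J. Ridgway and N. Chopin. On the properties of variational approximations of Gibbs posteriors. *J. Mach. Learn. Res.* 17 (2016). arXiv:1506.04091.
4. T. T. Mai and P. Alquier. Optimal quasi-Bayesian reduced rank regression with incomplete response. arXiv:2206.08619, 2022.
5. C. Wang and Y. Yang. PAC-Bayes bounds for Gibbs posteriors via singular learning theory. arXiv:2604.17219, 2026.
6. T. Zhang. Information-theoretic upper and lower bounds for statistical estimation. *IEEE Trans. Inform. Theory* 52 (2006), 1307–1321.
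7. P. D. Grünwald and N. A. Mehta. Fast rates for general unbounded loss functions: from ERM to generalized Bayes. *J. Mach. Learn. Res.* 21(56) (2020), 1–80.
8. N. Syring and R. Martin. Gibbs posterior concentration rates under sub-exponential type losses. *Bernoulli* 29 (2023). arXiv:2012.04505.
9. A. Dalalyan and A. B. Tsybakov. Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* 72 (2008), 39–61.
10. S. Gerchinovitz. Sparsity regret bounds for individual sequences in online linear regression. *J. Mach. Learn. Res.* 14 (2013). arXiv:1101.1057.
11. I. Castillo, J. Schmidt-Hieber and A. van der Vaart. Bayesian linear regression with sparse priors. *Ann. Statist.* 43 (2015), 1986–2018.
12. R. Martin, R. Mess and S. G. Walker. Empirical Bayes posterior concentration in sparse high-dimensional linear models. *Bernoulli* 23 (2017). arXiv:1406.7718.
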